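\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}

\newcommand{\real}{\mathbb{R}}
\newcommand{\mean}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\ex}{\textsf{Exp}}
\newcommand{\normal}{\textsf{N}}
\newcommand{\gbas}{\textsf{GBAS}}
\newcommand{\gras}{\textsf{GRAS}}
\newcommand{\stage}{\textsf{Stage}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\kl}{\operatorname{KL}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{An unbiased estimate for the mean of a random vector where the error
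has a known distribution, and the price of knowing it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X_1,X_2,\ldots$ be independent draws from an unknown distribution on the
unit ball of $\real^d$, with mean $\mu$ and covariance $\Sigma$. This paper
gives an unbiased estimate $\hat\mu$ whose error $\hat\mu-\mu$ has exactly the
same explicit distribution whatever the distribution of the data. Confidence
regions of every shape then have exact coverage. For root mean square error
$\epsilon$, the algorithm uses on average at most
$(1+\eta)d\lmax(\Sigma)\epsilon^{-2}+O(\eta^{-3}d/\epsilon)$ draws, with no
prior knowledge of $\Sigma$. The first term is the Cram\'er--Rao bound. The
second is shown to be unavoidable: any estimate with a known error
distribution needs order $d/\epsilon$ draws on every input. So for isotropic
data, knowing the error distribution is asymptotically free when the usual
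sample size is much larger than $d^2$, and costs an unbounded factor when it is
much smaller. The method is not limited to means. In an arbitrary model, a
bounded parameter has an estimate with known error distribution if and only if
it has guaranteed confidence sets of every width and level. For a large class
of parameters, including ratios of means and regression coefficients, such an
estimate attains the nonparametric efficiency bound.
\end{abstract}

\section{Introduction}

Let $X_1,X_2,\ldots$ be independent, identically distributed (iid) draws from
an unknown distribution $P$ on a known bounded subset of $\real^d$. Write $\mu$
for the mean and $\Sigma$ for the covariance matrix. The error of the sample
average has a distribution that depends on $P$. Confidence regions built from
it are therefore either approximate, when they rest on the Central Limit
Theorem, or conservative, when they rest on tail bounds. The goal here is to
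remove the dependence on $P$ altogether, and to find out how many extra draws
that takes.

Vector problems are the usual case in Monte Carlo work. A single run is used to
estimate the probabilities of many overlapping events, or many posterior
expectations, or a Bayes factor that is a ratio of two means. Draws from $P$
are the expensive part of such a run, and they are the only cost counted below.

\begin{definition}
An {\em estimate} $\hat\theta$ is a function of auxiliary randomness and of
$X_1,\ldots,X_T$, where the {\em running time} $T$ is a stopping time that is
finite with probability 1 for every $P$ in the model $\cP$. It is {\em pivotal}
for the parameter $\theta(P)$ if the distribution of $\hat\theta-\theta(P)$ is
the same for all $P\in\cP$.
\end{definition}

Stein~\cite{stein} found a pivotal estimate for the mean of a normal
distribution with unknown variance, and Healy~\cite{healy} treated normal
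vectors. Without normality, the stopping rule of Chow and Robbins~\cite{chow}
has the right coverage only in the limit, and so do the normal approximations
available in high dimension~\cite{bentkus}. Dagum, Karp, Luby and
Ross~\cite{dklr} gave guaranteed coverage for the mean of a $[0,1]$ random
variable, with a running time that adapts to the variance up to a constant
factor. The distribution of their error is unknown.

The closest earlier work is the Gamma Bernoulli approximation scheme (\gbas{})
of Huber~\cite{huber}. It attaches an exponential random variable to each flip
of a coin, and produces an unbiased estimate whose relative error has a known
distribution. Two things keep this idea from reaching further. It handles a
$[0,1]$ variable by rounding it to a coin flip, which discards the benefit of a
small variance. It also rests on the scaling of a one dimensional Poisson
process, so $d$ means need $d$ separate runs on fresh data.

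The algorithm of this paper also attaches a random variable to each draw, now
a generalized inverse Gaussian one. It begins with a reserve of Gaussian noise,
and each draw uses up part of the reserve in its own direction. Call it the
Gaussian reserve approximation scheme (\gras{}). Throughout, $|\cdot|$ is the
Euclidean norm and $\lmax$ is the largest eigenvalue.

\begin{theorem}
\label{THM:upper}
Let $K\subset\real^d$ be compact and convex with nonempty interior, and let
$\|\cdot\|$ be a norm in which $K$ has diameter at most $1$. Fix a positive
definite matrix $C$, $b>0$ and $q\in(0,1/10]$. Let $G\sim\normal(0,C)$ and
$W_0,W_1,\ldots$ be independent, each $W_j$ with density proportional to
$\exp(-\|w\|)$. For every distribution $P$ on $K$, the output of \gras{}
satisfies
\begin{equation}
\label{EQ:law}
\hat\mu-\mu\ \sim\ G+b\sum_{j=0}^\infty q^{2j}W_j .
\end{equation}
If $r$ is the Euclidean diameter of $C^{-1/2}K$, then
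\begin{equation}
\label{EQ:cost}
\mean[T]\le(1+17q)\lmax(C^{-1}\Sigma)+\frac{2}{qb}
 +10\left\lceil 3rq^{-2}\ln(2dq^{-3})\right\rceil .
\end{equation}
In particular, let $K$ be the Euclidean unit ball and $\epsilon,\eta\in(0,1]$.
Then there is an unbiased pivotal estimate with rotation invariant error,
$\mean|\hat\mu-\mu|^2\le\epsilon^2$, and
\[
\mean[T]\le(1+\eta)\frac{d\,\lmax(\Sigma)}{\epsilon^2}
  +O\!\left(\frac{d}{\eta^{3}\epsilon}\right),
\]
where the implied constant is absolute.
\end{theorem}

Independence is not needed for~\eqref{EQ:law}. It holds whenever $X_i\in K$
and the conditional mean of $X_i$ given the past is $\mu$, as happens in
adaptive importance sampling with bounded weighted outputs.

The term $d/\epsilon$ has no counterpart for the sample average, which reaches
accuracy $\epsilon$ on the unit ball with $\lceil\epsilon^{-2}\rceil$ draws in
any dimension. The next theorem shows that every pivotal estimate pays it, even
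when $P$ is a point mass.

\begin{theorem}
\label{THM:lower}
Let $K$ be as above, and let $\hat\mu$ be pivotal for the mean over all
distributions on $K$. For every $P$, every integer $m\ge0$ and every Borel set
$B$,
\begin{equation}
\label{EQ:volume}
\prob(T\le m,\ \hat\mu-\mu\in B)\le\binom{m+d}{d}\frac{\vol(B)}{\vol(K)} .
\end{equation}
In particular, let $K$ be the Euclidean unit ball and suppose
$\mean|\hat\mu-\mu|^2\le\epsilon^2$ with $\epsilon\le1/50$. Then for every $P$,
\[
\mean[T]\ge\max\left\{\frac{\tr\Sigma}{\epsilon^2},\ \frac{d}{100\epsilon}\right\}.
\]
If the error is rotation invariant, $\tr\Sigma$ can be replaced by
$d\lmax(\Sigma)$. In general that replacement is valid for some rotation of $P$.
\end{theorem}

The table compares the methods on the unit ball at root mean square error
$\epsilon$ when $\Sigma=I/d$, as for the uniform distribution on the sphere.
In the second row, \gbas{} is run separately on each coordinate after shifting
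it into $[1/3,1]$.

\begin{center}
\begin{tabular}{lll}
\toprule
Method & Expected draws & Error distribution\\
\midrule
Sample average & $\epsilon^{-2}$ & depends on $P$\\
\gbas{} by coordinates & order $d^2\epsilon^{-2}$ & known (relative errors)\\
\gras{} & at most $(1+\eta)\epsilon^{-2}+O(\eta^{-3}d/\epsilon)$ & known\\
Any pivotal estimate & at least $\max\{\epsilon^{-2},d/(100\epsilon)\}$ & known\\
\bottomrule
\end{tabular}
\end{center}

Write $n=\epsilon^{-2}$ for the cost of the sample average, and let
$n\to\infty$. If $n/d^2\to\infty$, a pivotal estimate needs only $(1+o(1))n$
draws. If $n/d^2\to0$, the ratio of its cost to $n$ goes to infinity.

Because \gras{} accepts any bounded random vector and adapts to its covariance,
it also settles the corresponding questions for general parameters. Call a
model $\cP$ {\em open} if, for every $P\in\cP$ and every bounded function $g$
with $P$-mean zero, $P_t=(1+tg)P$ lies in $\cP$ for small $|t|$. An
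{\em influence function} of $\theta$ at $P$ is a square integrable, mean zero
$\psi$ with $\theta(P_t)=\theta(P)+t\,\mean[\psi(X)g(X)]+o(t)$ for all such $g$.

\begin{theorem}
\label{THM:general}
Let $\cP$ be any set of distributions on a measurable space, and let
$\theta:\cP\to\real^d$ be bounded.
\begin{enumerate}
\item The following are equivalent.
\begin{enumerate}
\item There is a pivotal estimate of $\theta$.
\item There is an unbiased estimate of $\theta$ with values in a bounded set.
\item For all $\epsilon,\delta>0$ there is an estimate with
$\prob(|\hat\theta-\theta|>\epsilon)\le\delta$ for all $P\in\cP$.
\end{enumerate}
Statements (a) and (b) remain equivalent if both are required to have finite
expected running time for every $P$.
\item Suppose $\cP$ is open and (b) holds with a running time whose third
moment is finite for every $P$. Then $\theta$ has an influence function at
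every $P$; let $V_P$ be its covariance. For each positive definite $C$ there
are unbiased pivotal estimates $\hat\theta_n$, with explicit error
distributions, such that
\[
\sqrt n(\hat\theta_n-\theta)\Rightarrow\normal(0,C)
\quad\text{and}\quad
\mean[T_n]/n\to\lmax(C^{-1}V_P)\ \text{ for every }P\in\cP .
\]
No sequence of pivotal estimates with this limiting error has a smaller value
of $\liminf\mean[T_n]/n$ at any $P$.
\end{enumerate}
\end{theorem}

Several ingredients come from elsewhere. Products over a Poisson number of
draws are a standard way to estimate an exponential without
bias~\cite{beskos}. Reducing injected Gaussian noise by an estimate of the
sampling covariance is used, as an approximation, in stochastic gradient
sampling~\cite{ahn}. Lou, Bresler and Pananjady~\cite{lou} pass between
statistical models by correcting a signed kernel, with a small error in total
variation. The density $\exp(-\|w\|)$ is the $K$-norm noise that Hardt and
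Talwar~\cite{hardt} introduced for differential privacy, and the proof
of~\eqref{EQ:volume} combines their volume argument with a contamination
argument of the kind in~\cite{jacob}. Theorem~\ref{THM:general} uses Bernoulli
factories~\cite{keane,nacu} and a randomized telescoping sum~\cite{rhee};
see~\cite{koskela} for the link between factories and bounded unbiased
estimates. What appears to be new is the identity in Lemma~\ref{LEM:identity}
and its use to obtain an exact error distribution in any dimension.

\section{The \gras{} Algorithm}
\label{SEC:algorithm}

Applying $C^{-1/2}$ to the data, to $K$ and to the norm reduces
Theorem~\ref{THM:upper} to the case $C=I$. Assume this until the last step of
Section~\ref{SEC:upper}, so that $r$ is the Euclidean diameter of $K$. Set
\[
a=\frac1{1-q},\qquad \ell=\ln(2dq^{-3}),\qquad \gamma=\frac{q^2}{\ell},\qquad
k=\left\lceil\frac{3r\ell}{q^2}\right\rceil,\qquad
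\kappa=\frac{1+q}{(1-q)^2(1-2q)} .
\]
Since $q\le1/10$, it holds that $1\le\ell\le d/q$, $\gamma\le q$ and
$\kappa\le2$.

Here is the idea. If $N$ is Poisson with mean $n$, then for every
$\xi\in\real^d$,
\[
\mean\prod_{j=1}^N\left(1+i\ip{\xi}{X_j/n}\right)=\exp(i\ip{\xi}{\mu}).
\]
The right side is the characteristic function of a point mass at $\mu$, and it
depends on $P$ in no other way. So it would be enough to add to the estimate,
for each draw $X$, a multiple of $X/n$ by a scalar with characteristic function
$1+iu$. No such scalar exists. However, $1+iu$ is nearly a mixture of Gaussian
characteristic functions with {\em negative} variance, and a negative variance
can be paid out of the reserve. The first lemma makes this exact.

\begin{lemma}
\label{LEM:identity}
The function
\[
\pi(s)=\frac{a^2}{\sqrt{2\pi s^5}}\exp\left(-\frac{(a-qs)^2}{2s}\right),
\qquad s>0,
\]
is a probability density. If $L\sim\pi$, then $\mean[L]=a$ and
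$\prob(L>\tau)\le2\tau^{-1}e^{-q^2\tau/2}$ for all $\tau>0$. For each $\tau>0$
there is an explicit probability density $h_\tau$ such that, for $D\sim h_\tau$
and all real $u$,
\begin{equation}
\label{EQ:identity}
1+iu=\mean\left[e^{iu(a-qL)+Lu^2/2}\ind(L\le\tau)\right]
 +\left(1+\frac{iu}{q}\right)\prob(L>\tau)\,
 \mean\left[e^{iu(a-q\tau-D)+\tau u^2/2}\right].
\end{equation}
\end{lemma}

\begin{proof}
For Brownian motion started at $y>0$, the hitting time of $0$ has density
$k_y(s)=y(2\pi s^3)^{-1/2}e^{-y^2/(2s)}$. Note that
\[
\pi(s)=(a/s)\,e^{qa-q^2s/2}k_a(s).
\]
The function $e^{qa-q^2s/2}k_a(s)$ is the inverse Gaussian density with mean
$a/q$ and shape $a^2$, under which $1/s$ has mean $q/a+1/a^2$. Hence $\pi$ has
total mass $q+1/a=1$ and mean $a$. The tail bound follows because $k_a$ is a
density and $ae^{qa}\le2$.

Let $\phi$ be the $\normal(0,\tau)$ density. On the event that the motion has
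not hit $0$ by time $\tau$, its position has density
$p_y(z)=\phi(z-y)-\phi(z+y)$ for $z>0$. Optional stopping of the exponential
martingale gives, for complex $\lambda$,
\[
e^{-\lambda y}=\int_0^\tau e^{-\lambda^2s/2}k_y(s)\,ds
 +e^{-\lambda^2\tau/2}\int_0^\infty e^{-\lambda z}p_y(z)\,dz .
\]
Apply the operator $1/a-\partial_y$ at $y=a$. The result is
\begin{equation}
\label{EQ:derivative}
(1/a+\lambda)e^{-\lambda a}
 =\int_0^\tau e^{-\lambda^2s/2}\,\frac as\,k_a(s)\,ds
 +e^{-\lambda^2\tau/2}\int_0^\infty e^{-\lambda z}\chi(z)\,dz,
\end{equation}
where, with $w=az/\tau$,
\[
\chi(z)=\frac2a\,\phi(z)e^{-a^2/(2\tau)}
 \left[(1+a^2/\tau)\sinh w-w\cosh w\right].
\]

Let $F(z)=\int_0^z\chi$. This function is bounded, and it is also nonnegative.
Indeed, $w\coth w$ increases from $1$ to infinity, so $\chi$ is first positive
and then negative. It therefore suffices to check $F(\infty)\ge0$. The function
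$H(y)=\int_0^\infty p_y=\int_{-y}^y\phi$ is concave on $[0,\infty)$ with
$H(0)=0$, so $F(\infty)=H(a)/a-H'(a)\ge0$.

Now take $\lambda=q+iu$, so that $1/a+\lambda=1+iu$. Integration by parts gives
$\int e^{-\lambda z}\chi=\lambda\int e^{-\lambda z}F$. Multiplying
\eqref{EQ:derivative} by $e^{\lambda a}$ yields
\begin{align*}
1+iu={}&\int_0^\tau\pi(s)e^{iu(a-qs)+su^2/2}\,ds\\
 &+\left(1+\frac{iu}q\right)\int_0^\infty qe^{qa-q^2\tau/2-qz}F(z)\,
 e^{iu(a-q\tau-z)+\tau u^2/2}\,dz .
\end{align*}
Setting $u=0$ shows that the nonnegative weight in the last integral has total
mass $\prob(L>\tau)$. Take $h_\tau(z)$ proportional to $e^{-qz}F(z)$.
\end{proof}

The second term of~\eqref{EQ:identity} is rare when $\tau$ is large, but it
still contains a factor $1+iu/q$. This is the reason for the non-Gaussian part
of the noise. Let $f_b$ be the density of $bW_0$ and $\hat f_b$ its
characteristic function.

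\begin{lemma}
\label{LEM:tilt}
If $\|x\|\le qb$, then $f_b-q^{-1}\partial_xf_b$ is a probability density, with
characteristic function $(1+i\ip{\xi}{x}/q)\hat f_b(\xi)$. Here $\partial_x$ is
the directional derivative along $x$.
\end{lemma}

\begin{proof}
Since $\ln f_b$ is $(1/b)$-Lipschitz for $\|\cdot\|$, almost everywhere
$|\partial_xf_b|\le f_b\|x\|/b\le qf_b$. So the function is nonnegative and
integrable. Integration by parts gives its Fourier transform, which equals $1$
at $\xi=0$.
\end{proof}

The algorithm works with centered draws $Y=X-c$, where $c\in K$ is fixed at the
start. These have mean $\bar\mu=\mu-c$, with $|Y|\le r$ and $\|Y\|\le1$. The
subroutine below tries to run a Poisson process of rate $n$ for time $t$. It
has a Gaussian reserve $vI$, and it returns the time it was unable to use. When
$x=0$, take $\tau=\infty$.

\begin{center}
\begin{tabular}{rl}
\toprule
\multicolumn{2}{l}{\stage{} \quad {\em Input:} $t,n,v,b$ with $n\ge1/(qb)$}\\
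\midrule
1) & $S\leftarrow0$, $V\leftarrow0$, $f\leftarrow f_b$\\
2) & Repeat\\
3) & \hspace*{1em} $A\leftarrow\ex(1)$, $t\leftarrow\max\{t-A/n,0\}$;
 if $t=0$, go to line 8\\
4) & \hspace*{1em} Draw the next $Y$; $x\leftarrow Y/n$,
 $\tau\leftarrow\gamma v/|x|^2$, $L\leftarrow\pi$\\
5) & \hspace*{1em} If $L\le\tau$: $S\leftarrow S+(a-qL)x$,
 $V\leftarrow V+Lxx^\top$\\
6) & \hspace*{1em} Else: $D\leftarrow h_\tau$, $S\leftarrow S+(a-q\tau-D)x$,
 $V\leftarrow V+\tau xx^\top$, $f\leftarrow f_b-q^{-1}\partial_xf_b$\\
7) & Until $L>\tau$ or $\lmax(V)>(1-\gamma)v$\\
8) & $O\leftarrow S+{}$(a draw from $\normal(0,vI-V)$)${}+{}$(a draw from $f$)\\
9) & Return $O$ and $t'\leftarrow t$\\
\bottomrule
\end{tabular}
\end{center}

Each pass through the loop starts with $\lmax(V)\le(1-\gamma)v$ and raises
$\lmax(V)$ by at most $\tau|x|^2=\gamma v$. So $vI-V$ is always positive
semidefinite. Also $\|x\|\le1/n\le qb$, so $f$ is a density by
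Lemma~\ref{LEM:tilt}. Say that the stage {\em fails} if $t'>0$.

\begin{lemma}
\label{LEM:stage}
Suppose each $Y$ has conditional mean $\bar\mu$ given the past, and
$t\in[0,1]$. Then $O-(t-t')\bar\mu$ has the distribution of the sum of
independent draws from $\normal(0,vI)$ and $f_b$. The stage uses at most $n$
draws on average, and it fails with probability at most $ar^2/(\gamma nv)$.
\end{lemma}

\begin{proof}
Fix $\xi$ and put $\alpha=i\ip{\xi}{\bar\mu}$. In terms of the current values
of the variables, let
\[
M=e^{t\alpha}\exp\left(i\ip{\xi}{S}-\tfrac12\xi^\top(vI-V)\xi\right)\hat f(\xi).
\]
Then $|M|\le1$. Consider one pass through the loop. Given $x$, use
\eqref{EQ:identity} with $u=\ip{\xi}{x}$ together with Lemma~\ref{LEM:tilt}.
They show that drawing $L$ and performing lines 5 and 6 multiplies $M$ by
$1+i\ip{\xi}{x}$ on average. Averaging over $Y$ makes this $1+\alpha/n$.
Averaging over $A$ then replaces the factor $e^{t\alpha}$ by
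\[
e^{-nt}+\int_0^tne^{-ns}e^{(t-s)\alpha}(1+\alpha/n)\,ds
 =e^{-nt}+e^{t\alpha}\left(1-e^{-(n+\alpha)t}\right)=e^{t\alpha}.
\]
So $M$ is a bounded martingale. The number of draws is at most the number $N$
of partial sums of the $A$'s that are below $n$, which is Poisson with mean
$n$. In particular the loop ends. The final value of $M$ is the conditional
expectation of $\exp(i\ip{\xi}{O+t'\bar\mu})$. Its mean equals the initial
value $e^{t\alpha}e^{-v|\xi|^2/2}\hat f_b(\xi)$, which proves the first claim.

Either way of failing forces $\sum L|x|^2>\gamma v$, where the sum is over the
draws used. This sum has mean at most $n\cdot a\cdot r^2/n^2$, so Markov's
inequality gives the last claim.
\end{proof}

The stage has the correct distribution whether it fails or not. The unused time
can therefore be handed to another stage with a smaller reserve and a higher
rate. A short preliminary sample chooses $c$ and the first rate. It affects the
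running time but not the distribution of the error.

\begin{center}
\begin{tabular}{rl}
\toprule
\multicolumn{2}{l}{\gras{} \quad {\em Input:} $q,b$}\\
\midrule
1) & $c\leftarrow$ the average of $k$ draws of $X$\\
2) & $\hat\Lambda\leftarrow\lmax$ of the average of $YY^\top$ over the next
 $k$ draws\\
3) & $n\leftarrow\max\{k,\ 1/(qb),\ \kappa\hat\Lambda/(1-q)\}$,
 $t_0\leftarrow1$\\
4) & For $j=0,1,2,\ldots$\\
5) & \hspace*{1em} $n_j\leftarrow nq^{-2j}$, $v_j\leftarrow(1-q)q^j$\\
6) & \hspace*{1em} $(O_j,t_{j+1})\leftarrow\stage(t_j,n_j,v_j,bq^{2j})$\\
7) & $\hat\mu\leftarrow c+\sum_jO_j$\\
\bottomrule
\end{tabular}
\end{center}

Once $t_j=0$, the remaining stages draw no data. They add a geometrically
convergent series of independent noise terms, which is part of the auxiliary
randomness.

\begin{lemma}
\label{LEM:law}
Suppose each $X_i$ lies in $K$ and has conditional mean $\mu$ given the past.
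Then \gras{} uses finitely many draws with probability 1, and~\eqref{EQ:law}
holds.
\end{lemma}

\begin{proof}
Condition on lines 1 to 3. Since $n_jv_j\to\infty$, the probability that stage
$j$ fails goes to $0$. So $t_j=0$ for all large $j$, with probability 1. Let
$E_j=O_j-(t_j-t_{j+1})\bar\mu$. By Lemma~\ref{LEM:stage}, given everything
before stage $j$, the vector $E_j$ is distributed as
$\normal(0,v_jI)+bq^{2j}W_j$. Hence the $E_j$ are independent with these
distributions. Telescoping gives $\hat\mu=c+\bar\mu+\sum_jE_j=\mu+\sum_jE_j$,
and $\sum_jv_j=1$.
\end{proof}

The distribution in~\eqref{EQ:law} is symmetric and has a finite mean, so
$\hat\mu$ is unbiased. If it gives probability $1-\delta$ to a set $B$, then
$\hat\mu-B$ covers $\mu$ with probability exactly $1-\delta$.

\section{Upper bound on running time}
\label{SEC:upper}

From now on the draws are iid. The main tool is the matrix form of the Chernoff
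bound.

\begin{fact}[from Lemmas 3.4 and 5.8 of~\cite{tropp}]
\label{FCT:tropp}
Let $Z_1,Z_2,\ldots$ be iid positive semidefinite $d\times d$ matrices with
$\lmax(Z_i)\le R$ and $\lmax(\mean Z_i)\le z$. For $s>0$ and every integer
$N\ge0$,
\[
\mean\exp\big(s\lmax(Z_1+\cdots+Z_N)/R\big)\le d\big(1+(e^s-1)z/R\big)^N .
\]
\end{fact}

Take $s=q$ and use $e^q-1\le q(1+q)$. If $N=n$, or if $N$ is an independent
Poisson variable with mean $n$, it follows that
\begin{equation}
\label{EQ:chernoff}
\mean\exp\big(q\lmax(Z_1+\cdots+Z_N)/R\big)\le d\exp\big(q(1+q)nz/R\big).
\end{equation}

Condition on $c$ for now, and let $\Lambda=\lmax(\mean[YY^\top])$. Say that
stage $j$ is {\em safe} if $nq^{-j}\ge\kappa\Lambda$. This is the same as
\begin{equation}
\label{EQ:safe}
(1+q)a\Lambda\le(1-2q)n_jv_j .
\end{equation}

\begin{lemma}
\label{LEM:safe}
Given the past, a safe stage fails with probability at most $q^3$.
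\end{lemma}

\begin{proof}
Extend the triples $(x,\tau,L)$ of stage $j$ to an infinite iid sequence, and
let $N$ be the independent Poisson variable with mean $n_j$ from the proof of
Lemma~\ref{LEM:stage}. Set $Z_i=\min\{L_i,\tau_i\}x_ix_i^\top$. If the stage
fails, then either $\lmax(Z_1+\cdots+Z_N)>(1-\gamma)v_j$, or $L_i>\tau_i$ for
some $i\le N$.

For the first event, apply~\eqref{EQ:chernoff} with $R=\gamma v_j$ and
$z=a\Lambda/n_j^2$. By~\eqref{EQ:safe} and Markov's inequality, the event has
probability at most
\[
d\exp\big(-q(2q-\gamma)/\gamma\big)\le d\exp(-q^2/\gamma)=de^{-\ell}=q^3/2 .
\]

For the second, note $v_jn_j^2\ge(1-q)k^2\ge4r^2\ell^2q^{-4}$. Therefore
$\tau_i=\gamma v_jn_j^2/|Y_i|^2\ge4\ell/q^2$. Use the tail bound of
Lemma~\ref{LEM:identity}, along with $\mean|Y|^2\le d\Lambda$ and
$\Lambda\le n_jv_j$. The expected number of $i\le N$ with $L_i>\tau_i$ is at
most
\[
n_j\cdot\frac{2\,\mean|Y|^2}{\gamma v_jn_j^2}\,e^{-2\ell}
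 \le\frac{2d}{\gamma}\cdot\frac{q^6}{4d^2}=\frac{\ell q^4}{2d}\le\frac{q^3}2 .
\qedhere
\]
\end{proof}

Let $J$ be the index of the first safe stage. The next lemma shows that the
preliminary sample chooses the rate well.

\begin{lemma}
\label{LEM:pilot}
Given $c$, it holds that $\mean[\hat\Lambda]\le(1+q)\Lambda+k$ and
$\mean[n_J]\le\mean[n]+k$.
\end{lemma}

\begin{proof}
Apply~\eqref{EQ:chernoff} to the $k$ matrices $YY^\top$, with $R=r^2$ and
$z=\Lambda$. Jensen's inequality gives
$\mean[\hat\Lambda]\le(1+q)\Lambda+r^2\ln(d)/(qk)$, and the last term is at
most $k$.

If $J=0$, then $n_J=n$. If $J\ge1$, then $n<\kappa\Lambda$, and so
$\hat\Lambda<(1-q)\Lambda$. Let $e$ be a unit top eigenvector of
$\mean[YY^\top]$. Then $\hat\Lambda$ is at least the average of $k$ iid
variables $\ip eY^2$, which lie in $[0,r^2]$ and have mean $\Lambda$. The
scalar Chernoff bound gives $\prob(J\ge1)\le e^{-u}$, where
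$u=q^2k\Lambda/(2r^2)$.

When $J\ge1$, it also holds that $nq^{-(J-1)}<\kappa\Lambda$. Using $n\ge k$
and $k\ge3r/q^2$,
\[
n_J\le\frac{\kappa^2\Lambda^2}{q^2n}\le\frac{4\Lambda^2}{q^2k}
 =\frac{16r^4u^2}{q^6k^3}\le ku^2 .
\]
Since $u^2e^{-u}\le1$, the event $J\ge1$ contributes at most $k$ to
$\mean[n_J]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:upper}]
Lemma~\ref{LEM:law} gives~\eqref{EQ:law}. For the running time, condition on
lines 1 to 3. Every stage from $J$ on is safe, so by Lemma~\ref{LEM:safe},
stage $J+i$ draws data with probability at most $q^{3i}$. The expected number
of draws in all stages together is therefore at most
\[
\sum_{j\le J}n_j+\sum_{i\ge1}q^{3i}n_{J+i}
 \le n_J\left(\frac1{1-q^2}+\frac q{1-q}\right)\le(1+3q)n_J .
\]
Next, $\Lambda\le\lmax(\Sigma)+|\mu-c|^2$ and $\mean|\mu-c|^2\le r^2/k\le k$.
Bound the maximum in line 3 by a sum, and apply Lemma~\ref{LEM:pilot}:
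\[
\mean[T]\le2k+(1+3q)\left[2k+\frac1{qb}
 +\frac{\kappa}{1-q}\Big((1+q)(\lmax(\Sigma)+k)+k\Big)\right].
\]
For $q\le1/10$ the coefficient of $k$ is below $10$. The coefficient of
$\lmax(\Sigma)$ is
\[
\frac{(1+3q)(1+q)^2}{(1-q)^3(1-2q)} .
\]
This is convex in $q$, equals $1$ at $q=0$ and is below $2.7$ at $q=1/10$, so
it is at most $1+17q$. Undoing the change of coordinates
proves~\eqref{EQ:cost}.

For the unit ball take $\|w\|=|w|/2$, so that
$\mean|W_j|^2=4d(d+1)\le8d^2$. Choose
\[
q=\frac\eta{20},\qquad C=\frac{(1-q)\epsilon^2}{d}I,\qquad
b=\frac{\epsilon\sqrt q}{3d}.
\]
The mean square error is at most
$(1-q)\epsilon^2+(8/9)q\epsilon^2/(1-q^4)\le\epsilon^2$. Finally
$(1+17q)/(1-q)\le1+\eta$, $r=O(\sqrt d/\epsilon)$ and $\ell=O(\sqrt d/q)$, so
the last two terms of~\eqref{EQ:cost} are $O(q^{-3}d/\epsilon)$.
\end{proof}

\section{Lower bound on running time}
\label{SEC:lower}

Write $\nu$ for the error distribution of a pivotal estimate. There are two
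obstructions to a small running time. The first is special to exact pivots. An
algorithm that stops early will often miss a rare contaminating point, and yet
its output distribution has to shift with the mean. The point can lie in any
direction, and this forces $\nu$ to spread out.

\begin{lemma}
\label{LEM:volume}
Inequality~\eqref{EQ:volume} holds.
\end{lemma}

\begin{proof}
Let $\beta$ be the left side of~\eqref{EQ:volume}. For $z\in K-\mu$, let $t(z)$
be the least $t\in[0,1]$ such that $z=t(x-\mu)$ for some $x\in K$. For this $t$
and $x$, the distribution $P'=(1-t)P+t\delta_x$ lives on $K$ and has mean
$\mu+z$. With probability $(1-t)^m$, the first $m$ draws from $P'$ all come
from the component $P$. The event in~\eqref{EQ:volume} depends only on those
draws and the auxiliary randomness. Hence
\[
\nu(B-z)=\prob_{P'}(\hat\mu-\mu\in B)\ge(1-t(z))^m\beta .
\]
Integrate over $z\in K-\mu$. By Fubini's theorem, the left side integrates to
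at most $\vol(B)$. The set $\{z:t(z)\le t\}=t(K-\mu)$ has volume $t^d\vol(K)$,
so the right side integrates to
\[
\beta\vol(K)\int_0^1d\,t^{d-1}(1-t)^m\,dt=\beta\vol(K)\binom{m+d}d^{-1}.
\qedhere
\]
\end{proof}

The second obstruction is the sequential Cram\'er--Rao bound of
Wolfowitz~\cite{wolfowitz}. For pivotal estimates it has a short proof that
needs no regularity of the stopping rule.

\begin{lemma}
\label{LEM:cr}
Let $\hat\theta$ be pivotal with error $Z\sim\nu$, and let $\mean_P[T]<\infty$.
Let $g$ be bounded with $P$-mean zero. Suppose that $P_t=(1+tg)P$ is in the
model for small $|t|$, and that $\theta(P_t)=\theta(P)+t\Delta+o(t)$. If
$h:\real^d\to\real$ and its first two derivatives are bounded and continuous,
then
\begin{equation}
\label{EQ:cr}
\mean_P[T]\;\mean_P[g^2]\ge2\,\mean[\partial_\Delta h(Z)]-\var h(Z).
\end{equation}
\end{lemma}

\begin{proof}
By Wald's identity, the Kullback--Leibler divergence between the stopped
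experiments under $P$ and $P_t$ is
\[
\mean_P[T]\,\kl(P\,\|\,P_t)=\tfrac12t^2\,\mean_P[T]\,\mean_P[g^2]+o(t^2).
\]
The statistic $\hat\theta-\theta(P)$ is distributed as $Z$ under $P$, and as
$Z+\Delta_t$ under $P_t$, where $\Delta_t=t\Delta+o(t)$. The variational
formula for the divergence, with test function $-th$, shows that the divergence
is at least
\[
-t\,\mean[h(Z)]-\ln\mean\left[e^{-th(Z+\Delta_t)}\right]
 =t^2\left(\mean[\partial_\Delta h(Z)]-\tfrac12\var h(Z)\right)+o(t^2).
\]
Divide by $t^2/2$ and let $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:lower}]
Only the statements about the unit ball remain, and it can be assumed that
$\mean[T]<\infty$. Let $B$ be the ball of radius $2\epsilon$. Then
$\nu(B)\ge3/4$ by Markov's inequality. Put $m=\lfloor d/(22\epsilon)-d\rfloor$.
Since $\binom{m+d}d\le(e(m+d)/d)^d$, the right side of~\eqref{EQ:volume} is at
most $(e/11)^d\le1/4$. So $\prob(T\ge m+1)\ge1/2$, and for $\epsilon\le1/50$,
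\[
\mean[T]\ge\frac d2\left(\frac1{22\epsilon}-1\right)\ge\frac d{100\epsilon}.
\]

Let $\Gamma$ be the covariance of $\nu$. Fix $w\in\real^d$ and use
Lemma~\ref{LEM:cr} with $g(x)=\ip w{x-\mu}$, for which $\Delta=\Sigma w$. Take
$h(z)=sR\tanh(\ip wz/R)$ and let $R\to\infty$. For all real $s$ this gives
\[
\mean[T]\,w^\top\Sigma w\ge2s\,w^\top\Sigma w-s^2w^\top\Gamma w .
\]
Optimizing over $s$ shows $\mean[T]\,w^\top\Gamma w\ge w^\top\Sigma w$. Summing
over an orthonormal basis gives $\mean[T]\ge\tr\Sigma/\epsilon^2$. The smallest
eigenvalue of $\Gamma$ is at most $\epsilon^2/d$. Rotate $P$ so that a top
eigenvector of $\Sigma$ is an eigenvector for that eigenvalue, and take it as
$w$. Then $\mean[T]\ge d\lmax(\Sigma)/\epsilon^2$. If $\nu$ is rotation
invariant, $\Gamma$ is a multiple of $I$ and no rotation is needed.
\end{proof}

The heavier tails in~\eqref{EQ:law} cannot be dropped. Suppose the error on the
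unit ball were exactly $\normal(0,\epsilon^2I/d)$. Choose $x$ in the ball with
$|x-\mu|\ge1$, and let $P'=(P+\delta_x)/2$. Then $\kl(P\,\|\,P')\le\ln2$, while
the divergence between the two output distributions is at least
$d/(8\epsilon^2)$. Wald's identity gives $\mean[T]\ge d/(6\epsilon^2)$ for
every $P$. When $\Sigma=I/d$ this is worse than the Cram\'er--Rao bound by a
factor of order $d$.

\section{Extension to general parameters}
\label{SEC:general}

To {\em simulate} a function $f$ means to turn a finite random number of flips
of a coin with unknown mean $p$ into one flip with mean $f(p)$. Two known
results are needed.

\begin{fact}[Keane and O'Brien~\cite{keane}]
\label{FCT:ko}
Every continuous $f:(0,1)\to[1/4,3/4]$ can be simulated.
\end{fact}

\begin{fact}[Nacu and Peres~\cite{nacu}]
\label{FCT:np}
If $I\subset(0,1)$ is a closed interval and $f:I\to(0,1)$ is real analytic,
then $f$ can be simulated on $I$ so that the number of flips has an exponential
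tail for every $p\in I$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{THM:general}, part 1]
If (b) holds, feed independent copies of the estimate to \gras{}. This
gives (a), and by Wald's identity a finite expected running time stays finite.
Averaging independent copies gives (c). To prove (b) from either of the others,
it is enough to treat one coordinate at a time. So let $d=1$, and rescale so
that $\theta\in[0,1]$.

Assume (a). Choose $\omega\in(0,1]$ at which the characteristic function of the
error is nonzero, and write its value as $\rho e^{i\varphi}$ with $\rho>0$.
Then $\sin(\omega\hat\theta-\varphi)$ has mean $\rho\sin(\omega\theta)$. One
run of the estimate therefore yields a coin with mean
$p=(1+\rho\sin(\omega\theta))/2$. As $\theta$ ranges over $[0,1]$, $p$ ranges
over a closed interval in $(0,1)$, on which
$\theta=\omega^{-1}\arcsin((2p-1)/\rho)$ is real analytic. By
Fact~\ref{FCT:np} there is a coin $B$ with mean $(1+\theta)/3$, and $3B-1$ is
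the required estimate. Again a finite expected running time stays finite.

Assume (c). After truncation to $[0,1]$, there are estimates $\hat\theta_j$
whose means $\theta_j$ satisfy $|\theta_j-\theta|\le4^{-j-2}$, for $j\ge0$ and
all $P$. For $j\ge1$ let $\Delta_j=\theta_j-\theta_{j-1}$, so
$2^j|\Delta_j|\le1/4$. One run each of $\hat\theta_j$ and $\hat\theta_{j-1}$
yields a coin with mean $p=(1+\Delta_j)/2$. Apply Fact~\ref{FCT:ko} to
$1/2+2^j(2p-1)$, truncated to $[1/4,3/4]$. This gives a coin $B_j$ with mean
$1/2+2^j\Delta_j$. Choose $j\ge1$ with probability $2^{-j}$ and output
$\hat\theta_0+B_j-1/2$. The output is bounded, and its mean is
$\theta_0+\sum_j\Delta_j=\theta$.
\end{proof}

The estimates built from Bernoulli factories waste most of the information in
the data. For part 2 it is recovered by averaging over orderings of the sample.

\begin{fact}[Hoeffding~\cite{hoeffding}]
\label{FCT:ustat}
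Let $u(x_1,\ldots,x_j)$ be square integrable. For $m\ge j$, let $\bar u_m$ be
its average over all ordered $j$-tuples of distinct indices from
$X_1,\ldots,X_m$, and let
$\psi(x)=\sum_{i\le j}(\mean[u\mid X_i=x]-\mean u)$. Then
$m\,\mean|\bar u_m-\mean u|^2$ and $\mean|\psi|^2$ are both at most
$j\,\mean|u|^2$. As $m\to\infty$,
\[
\sqrt m\Big(\bar u_m-\mean u-\frac1m\sum_{i\le m}\psi(X_i)\Big)\to0
\quad\text{in }L^2 .
\]
\end{fact}

\begin{lemma}
\label{LEM:blocks}
Let $\cP$ be open, and let $U$ be an unbiased estimate of $\theta$ with
$|U|\le M$. Suppose its running time $N$ has a finite third moment for every
$P$. Then $\theta$ has an influence function at every $P$. For each $m$ there
is an unbiased estimate $U_m$ with $|U_m|\le2M$ and expected running time
$m+\mean[N]$, and $m\cov(U_m)\to V_P$ for every $P$.
\end{lemma}

\begin{proof}
Let $u_j(x_1,\ldots,x_j)$ be the mean of $U\ind(N=j)$ over the auxiliary
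randomness when the data begin with $x_1,\ldots,x_j$. Then
$\mean|u_j|^2\le M^2\prob(N=j)$. Define $\bar u_{j,m}$ and $\psi_j$ as in
Fact~\ref{FCT:ustat}. Let $(U',N')$ be a further run on fresh data, and set
\[
U_m=\sum_{j=0}^m\bar u_{j,m}+U'\ind(N'>m).
\]
The sum is the average of $U\ind(N\le m)$ over the auxiliary randomness and
over all orderings of $X_1,\ldots,X_m$. So $U_m$ is unbiased and bounded by
$2M$, and it has the stated running time.

The last term has second moment at most $M^2\prob(N>m)=o(1/m)$. By the
Cauchy--Schwarz inequality,
\[
\sum_{j\ge1}\sqrt{j\,\prob(N=j)}
 \le\Big(\mean[N^3]\sum_{j\ge1}j^{-2}\Big)^{1/2}<\infty .
\]
Hence $\psi=\sum_j\psi_j$ converges in $L^2$. Fact~\ref{FCT:ustat} and
dominated convergence in $j$ now give
$\sqrt m(U_m-\theta-m^{-1}\sum_i\psi(X_i))\to0$ in $L^2$. Therefore
$m\cov(U_m)\to\cov(\psi)$.

It remains to check that $\psi$ is the influence function. Write $\mean_t$ for
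expectation under $P_t=(1+tg)P$, and fix $J$. The quantity
$\mean_t[U\ind(N\le J)]$ is a polynomial in $t$, with derivative
$\sum_{j\le J}\mean[\psi_jg]$ at $0$. Let $R=U\ind(N>J)$. The squared Hellinger
distance $H^2$ between the stopped experiments under $P$ and $P_t$ is at most
their Kullback--Leibler divergence $\mean[N]\kl(P\,\|\,P_t)=O(t^2)$. By the
Cauchy--Schwarz inequality,
\[
|\mean_tR-\mean_0R|\le H\big(2\mean_t|R|^2+2\mean_0|R|^2\big)^{1/2}.
\]
Since $\prob_t(N>J)\to\prob(N>J)$ as $t\to0$, it follows that
$\limsup_{t\to0}|\mean_tR-\mean_0R|/|t|$ is at most $\prob(N>J)^{1/2}$ times a
constant that does not depend on $J$. Let $J\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:general}, part 2]
Apply Theorem~\ref{THM:upper} to independent copies of $U_m$. Take $K$ to be
the ball of radius $2M$, use the matrix $C/n$, and set
\[
m=\lceil n^{1/10}\rceil,\qquad q=\min\{1/10,n^{-1/20}\},\qquad b=n^{-3/4}.
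\]
The resulting estimate is unbiased and pivotal. Since $b\sqrt n\to0$, its error
multiplied by $\sqrt n$ tends to $\normal(0,C)$. Here $r=O(\sqrt n)$, so
\eqref{EQ:cost} and Wald's identity give
\[
\mean[T_n]\le(m+\mean[N])
 \Big[(1+17q)\,n\,\lmax(C^{-1}\cov(U_m))+O(n^{4/5})\Big]
 =n\lmax(C^{-1}V_P)+o(n).
\]

For the lower bound, take any pivotal estimates whose errors $Z_n$ satisfy
$\sqrt nZ_n\Rightarrow\normal(0,C)$. Fix $w\ne0$, and apply~\eqref{EQ:cr} with
$\Delta=\mean[\psi g]$ and
$h(z)=\sqrt n\,sR\tanh(\sqrt n\ip wz/R)$. Divide by $n$, let $n\to\infty$, and
then let $R\to\infty$. This gives
\[
\liminf_n\frac{\mean[T_n]}n\;\mean[g^2]\ge2s\ip w\Delta-s^2w^\top Cw .
\]
Optimize over $s$, and let $g$ tend to $\ip w\psi$ in $L^2$. The result is
$\liminf\mean[T_n]/n\ge w^\top V_Pw/w^\top Cw$. The maximum over $w$ is
$\lmax(C^{-1}V_P)$.
\end{proof}

The hypothesis of part 2 is easy to meet. Consider the parameters that have a
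bounded unbiased estimate whose running time has all moments finite. This class
contains the mean of every bounded function of the data. It is closed under
sums and products, by using independent runs. By Fact~\ref{FCT:np} it is also
closed under composition with a function that is real analytic on a compact
interval containing the range.

So the class contains every rational function of finitely many bounded means
whose denominator is bounded away from $0$ over the model. Examples are a Bayes
factor written as a ratio of acceptance probabilities, and the least squares
coefficients for bounded data. Correlations are included when the variances are
bounded below.

Relative errors are handled through logarithms. Let $R$ be a parameter in this
class that is bounded away from $0$, and estimate $\theta=\ln R$ with error
$Z$. For small $b$, $\mean[e^Z]$ is finite and known. Then
$e^{\hat\theta}/\mean[e^Z]$ is an unbiased estimate of $R$ whose relative error
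has a known distribution. Unlike \gbas{} for a single coin, this does require a
known lower bound on $R$.

\section{Conclusions}

The error in estimating the mean of a bounded random vector can be given one
explicit distribution, exactly and for all inputs at once. On the unit ball the
expected cost is the Cram\'er--Rao bound, up to a factor $1+\eta$, plus a term
of order $d/\epsilon$, and both terms are necessary. For isotropic data,
exactness becomes free at sample sizes beyond $d^2$. A bounded parameter in any
model has a pivotal estimate precisely when it can be estimated to any
guaranteed accuracy and confidence. Under the moment condition of
Theorem~\ref{THM:general}, this comes with no loss of asymptotic efficiency.
The constant in front of $d/\epsilon$ is not determined here, so the exact cost
at sample sizes of order $d^2$ remains open.

\end{document}
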